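# Uniform-in-time propagation of chaos and dimension-free ergodicity for rank-based diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Brownian particles on the line whose drifts and volatilities depend on their ranks. In the mean-field scaling, we show that propagation of chaos holds uniformly in time, in Wasserstein distance, if and only if the flux satisfies the strict Oleinik and Lax conditions. We obtain the optimal rate $n^{-1/2}$ without assuming convexity, weak interaction or reversibility. This settles a problem left open by Jourdain and Malrieu. We deduce that the invariant law, which is generally not explicit, is chaotic, with bias $O(1/n)$ and explicit Gaussian fluctuations. We also prove that every stable rank-based diffusion converges to equilibrium at an explicit rate with no dimensional factor.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$, $b_1,\dots,b_n\in\mathbb R$ and $\sigma_1,\dots,\sigma_n>0$. Consider
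$$dX^i_t=b_{r_i}\,dt+\sigma_{r_i}\,dW^i_t,\qquad 1\le i\le n,\tag{1}$$
where $r_i=r_i(X_t)$ is the rank of $X^i_t$, counted from below. The system is well posed in law [BP], and ties occupy zero time. Its centre of mass is a Brownian motion with drift, so long-time statements concern the centred system
$$Y^i_t=X^i_t-\frac1n\sum_jX^j_t,\qquad \mu^n_t=\frac1n\sum_i\delta_{Y^i_t}.$$
The process $Y$ lives on $\mathcal M=\{y:\sum_iy_i=0\}$. Put
$$\kappa=\min_{1\le j<n}\Big(\frac1j\sum_{k\le j}b_k-\frac1{n-j}\sum_{k>j}b_k\Big).\tag{2}$$
Then $Y$ has an invariant probability $\Pi_n$ exactly when $\kappa>0$. This law is unique, hence exchangeable; see [PP], [IPBKF] and [R17, §2.2]. It is explicit when $\sigma_k^2$ is affine in $k$, but not in general.

In the **mean-field setting** we fix $b,\sigma\in C^1[0,1]$ with $\sigma>0$, and assume
$$|b_k-b(k/n)|+|\sigma_k-\sigma(k/n)|\le C_0/n .$$
This covers the discretisations in [JM] and [R17]. Subtracting a constant drift, we assume $\int_0^1b=0$. Set
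$$a=\sigma^2/2,\qquad a_0=\min a,\qquad A(u)=\int_0^ua,\qquad B(u)=\int_0^ub.$$
(The function called $A$ in [JM] is our $-B$.)

The $X^i_0$ are i.i.d. with a centred law $m$ having a finite first moment. The limiting nonlinear process is
$$d\tilde X_t=b(F_t(\tilde X_t))\,dt+\sigma(F_t(\tilde X_t))\,dW_t,\qquad \tilde X_0\sim m,\tag{3}$$
where $F_t$ is the distribution function of the law $\mu_t$ of $\tilde X_t$. Write $\mathcal W$ for the $1$-Wasserstein distance, which is the $L^1$ distance between distribution functions.

We use the following facts from [JR13]. Equation (3) is well posed in law, and each $\mu_t$ is centred. Among flows of distribution functions with locally bounded first moment, $F$ is the unique weak solution, with initial datum $F_0$, of
$$\partial_tF=\partial_{xx}A(F)-\partial_xB(F).$$
The distance $\mathcal W$ between two solutions is nonincreasing.

The strict Oleinik and Lax conditions are
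$$B>0\ \text{ on }(0,1),\qquad b(0)>0>b(1).\tag{H}$$
Equivalently, $B(u)\ge\kappa_0u(1-u)$ for some $\kappa_0>0$. Under (H) there is a unique centred stationary law $\mu_\infty$. Its distribution function and density satisfy $a(F_\infty)p_\infty=B(F_\infty)$, and its tails are exponential.

### 1.2 Previous results

**Propagation of chaos.** For constant $\sigma$ and nonincreasing $b$, Jourdain and Malrieu [JM] bounded the mean-square distance between a centred particle and the nonlinear process by $C(1+t^2)/n$. They could not improve their estimate under uniform convexity (Remark 1.6), and they called its lack of uniformity in time "a real problem".

Limits with rank-dependent volatility were obtained in [Sh], [JR13] and [DSVZ]. Kolli and Shkolnikov [KS] proved the rate $n^{-1/2}$ and Gaussian fluctuations. Bencheikh and Jourdain [BJ] proved a bias of order $1/n$ for constant $\sigma$. These particle limits all concern bounded time intervals.

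General uniform-in-time results such as [DT] and [LL] do not apply. Here there is no confinement, the interaction is discontinuous and enters the noise, and $\mu_\infty$ satisfies no logarithmic Sobolev inequality.

**Equilibrium.** Reygner [R15] proved that $\Pi_n$ is chaotic for constant $\sigma$, using its explicit form. For general $\sigma$, the analysis of capital distribution in [JR15] takes $n\to\infty$ before $t\to\infty$. To my knowledge, it was not known that these limits commute.

**Relaxation.** For constant $\sigma$ and uniformly decreasing $b$, [JM] gives a Poincaré inequality for *symmetric* functions, uniformly in $n$. Further estimates in the reversible case are in [IPS].

For general volatilities, the best explicit result I know is that of Banerjee and Budhiraja [BB]. For bounded $\kappa$ and volatilities of order one, it gives an exponential rate of order $\kappa^2/(n^4\log n)$. For the standard Atlas model it gives a Wasserstein relaxation time $O(n^6\log^2n)$.

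### 1.3 New results

**Theorem 1.** Consider the mean-field setting.

**(a)** We have $\displaystyle\lim_{n\to\infty}\sup_{t\ge0}\mathbb E\,\mathcal W(\mu^n_t,\mu_t)=0$ if and only if (H) holds.

**(b)** Assume (H), and that $m$ has a bounded density and a finite exponential moment. Let $\tilde X^i$ solve (3), driven by $W^i$ and started at $X^i_0$. There are $C$ and $n_0$ such that, for $n\ge n_0$ and every $i$,
$$\sup_{t\ge0}\mathbb E|Y^i_t-\tilde X^i_t|+\sup_{t\ge0}\mathbb E\,\mathcal W(\mu^n_t,\mu_t)\le\frac C{\sqrt n}.$$

**(c)** If in addition $\sigma$ is constant and $b'<0$ on $[0,1]$, which is the uniformly convex case of [JM], then $\sup_{t\ge0}\mathbb E|Y^i_t-\tilde X^i_t|^2\le C/n$.

Let $(T_t)$ be the Markov semigroup with generator $\mathcal A=a(F_\infty)\partial_{xx}+b(F_\infty)\partial_x$.

**Theorem 2.** Consider the mean-field setting under (H). For large $n$, let $Y\sim\Pi_n$ have empirical measure $\mu^n$. Then
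$$\mathbb E\,\mathcal W(\mu^n,\mu_\infty)\le \frac C{\sqrt n},\qquad \mathcal W(\mathrm{Law}(Y^1),\mu_\infty)\le \frac Cn .$$
One can couple $Y$ with $\xi\sim\mu_\infty^{\otimes n}$ so that $\mathbb E|Y^i-\xi^i|\le C/\sqrt n$ for every $i$.

If $\psi=\varphi'\in C^3_b(\mathbb R)$, then $\sqrt n\int\varphi\,d(\mu^n-\mu_\infty)$ converges in law to a centred Gaussian with variance
$$\int_0^\infty\!\!\int\sigma^2(F_\infty)\,\big(T_t\psi-\mu_\infty(\psi)\big)^2\,d\mu_\infty\,dt<\infty .\tag{4}$$

Thus the limits $n\to\infty$ and $t\to\infty$ commute. The variance (4) is positive for nonconstant $\psi$, so the rate $n^{-1/2}$ for the empirical measure is optimal. The trajectorial rates are already optimal at $t=0$.

The third theorem needs no mean-field structure. Let $Z_t\in\mathbb R_+^{n-1}$ be the vector of gaps between consecutive particles. For $z\in\mathbb R_+^{n-1}$, let $y(z)\in\mathcal M$ be the increasing vector with gaps $z$. Then
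$$\rho(z,z')=\tfrac1n\|y(z)-y(z')\|_1$$
is the distance $\mathcal W$ between the corresponding centred empirical measures.

**Theorem 3.** Let the coefficients in (1) be arbitrary, with $\kappa>0$. Put $\bar\sigma=\max_k\sigma_k$, $\underline\sigma=\min_k\sigma_k$, and
$$\lambda=\frac{\kappa^2}{4\bar\sigma^2},\qquad\theta=\frac\kappa{2\bar\sigma^2},\qquad\Psi(z)=\frac1{n^2}\sum_{k,l}e^{\theta|y_k(z)-y_l(z)|}.$$
Let $\pi$ be the invariant law of the gaps, and let $Z_0=z$.

**(a)** There is a coupling with a stationary gap process $Z'$ such that $\mathbb E\rho(Z_t,Z_t')\le3\theta^{-1}\Psi(z)e^{-\lambda t}$.

**(b)** $\|\mathrm{Law}(Z_t)-\pi\|_{TV}\le5n(\bar\sigma/\underline\sigma)\Psi(z)e^{-\lambda t}$.

**(c)** If all $\sigma_k$ equal $\sigma$, then every Lipschitz $f$ on $\mathcal M$, symmetric or not, satisfies
$$\mathrm{Var}_{\Pi_n}(f)\le\frac{2\sigma^4}{\kappa^2}\int|\nabla f|^2\,d\Pi_n .$$

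The constants in $\lambda$ and in (c) cannot be improved. For $n=2$ with equal volatilities, $\lambda$ is the spectral gap of the reflected Brownian motion $Z$, and (c) is the sharp Poincaré inequality for the two-sided exponential law.

From configurations of bounded diameter, the gaps mix in time $O(\log n)$ in the mean-field setting under (H). For the standard Atlas model ($b_1=1$, all other $b_k=0$, $\sigma_k=1$), we have $\kappa=1/(n-1)$. Its mixing time and Wasserstein relaxation time are then $O(n^2\log n)$.

### 1.4 Methods

There are two main ingredients.

The first is that the drift inequality for $\Psi$ remains true after differentiation in each gap (Lemma 4). Monotonicity turns this into a contraction. For a related use of monotonicity in one dimension, see [LMT].

The second is a global energy inequality for the primitive of a difference of distribution functions (Lemma 7). It applies directly to empirical measures. Weighted estimates on primitives are classical for small perturbations of viscous shocks [MN]. We remove the smallness with an exponential test function, the familiar Cole–Hopf device for quadratic gradient terms.

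We also use a change of metric as in [CW], coupling by change of measure [ATW], and a symmetry decomposition in the spirit of [BC].

## 2. Proof of Theorem 3

The ranked particles $R_1\le\dots\le R_n$ solve
$$dR_k=b_k\,dt+\sigma_k\,d\widehat W^k+d\ell_{k-1}-d\ell_k.\tag{5}$$
Here the $\widehat W^k$ are independent Brownian motions, $\ell_0=\ell_n=0$, and $\ell_k$ is continuous, nondecreasing and increases only when $Z_k=0$; see [IPBKF] and [R17, §1.2]. This is normal reflection in a convex cone, so (5) has a unique strong solution.

We use the following comparison theorem [KW, Sa]. If two solutions have the same noise and $Z_0\le Z_0'$ coordinatewise, then $Z_t\le Z_t'$ for all $t$, and each $\ell_k-\ell_k'$ is nondecreasing.

We may assume $\sum_k b_k=0$. Let $L=\sum_k(b_k\partial_k+\frac12\sigma_k^2\partial_k^2)$. For $f=\exp$ or $f=\cosh$, define a function of the gaps by
$$\Psi_f=\frac1n+\frac2{n^2}\sum_{l<k}f(\theta(y_k-y_l)),\qquad y_1\le\dots\le y_n .$$
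Then $\Psi=\Psi_{\exp}\le2\Psi_{\cosh}$.

**Lemma 4.** The function $(L+\lambda)\Psi_f$ is nonincreasing in each gap.

*Proof.* Condition (2) says that $\sum_{l\le i}b_l\ge\kappa i(n-i)/n$ for all $i$. Fix a gap index $j$. It follows that
$$\sum_{l\le i}\Big(b_l-\kappa\frac{n-j}n\Big)\ge0\quad(i\le j),\qquad\sum_{k>i}\Big(b_k+\kappa\frac jn\Big)\le0\quad(i\ge j).$$
For $l\le j<k$, put $c_{kl}=f(\theta(y_k-y_l))$ and $c'_{kl}=f'(\theta(y_k-y_l))$. The numbers $c_{kl}$ are positive, nonincreasing in $l$ and nondecreasing in $k$. Summation by parts therefore gives
$$\sum_{l\le j}b_lc_{kl}\ge\kappa\frac{n-j}n\sum_{l\le j}c_{kl},\qquad\sum_{k>j}b_kc_{kl}\le-\kappa\frac jn\sum_{k>j}c_{kl}.$$
Sum the first inequality over $k>j$ and the second over $l\le j$. Subtracting,
$$\sum_{l\le j<k}(b_k-b_l)c_{kl}\le-\kappa\sum_{l\le j<k}c_{kl}.$$
Since $f''=f$ and $0\le c'_{kl}\le c_{kl}$,
$$\partial_{z_j}L\Psi_f=\frac{2\theta}{n^2}\sum_{l\le j<k}\Big[\theta(b_k-b_l)c_{kl}+\frac{\theta^2}2(\sigma_k^2+\sigma_l^2)c'_{kl}\Big]\le-(\kappa\theta-\bar\sigma^2\theta^2)\,\partial_{z_j}\Psi_f .$$
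Finally, $\kappa\theta-\bar\sigma^2\theta^2=\lambda$. ∎

On the face $y_j=y_{j+1}$, all terms of $(\partial_{j+1}-\partial_j)\Psi_f$ cancel except the one for the pair $(j,j+1)$. Itô's formula thus reads
$$d\Psi_f(Z)=L\Psi_f(Z)\,dt+\frac{4\theta f'(0)}{n^2}\sum_jd\ell_j+d(\text{local martingale}).\tag{6}$$

**Moments.** For $f=\cosh$ the boundary term vanishes. By Lemma 4, $(L+\lambda)\Psi_{\cosh}$ is at most its value at $z=0$, which is at most $\bar\sigma^2\theta^2+\lambda=2\lambda$. Hence
$$\mathbb E\Psi_{\cosh}(Z_t)\le2+e^{-\lambda t}\Psi_{\cosh}(z).\tag{7}$$
Truncating, integrating against $\pi$ and letting $t\to\infty$ gives $\pi(\Psi_{\cosh})\le2$. So $\pi(\Psi)\le4$. Lemma 4 and (7) remain valid with any smaller positive number in place of $\kappa$.

**Proof of (a).** Take $z\le z'$ and use the same noise. In the difference of the two formulas (6), the boundary term is a positive multiple of $\sum_jd(\ell_j'-\ell_j)\le0$. By Lemma 4, the process $e^{\lambda t}(\Psi(Z'_t)-\Psi(Z_t))$ is a nonnegative local supermartingale.

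Moreover, $\partial_{z_j}\Psi\ge2\theta j(n-j)/n^2=\theta\|y(e_j)\|_1/n$. Since $y$ is linear in $z$,
$$\theta\,\mathbb E\rho(Z_t,Z_t')\le\mathbb E[\Psi(Z_t')-\Psi(Z_t)]\le e^{-\lambda t}[\Psi(z')-\Psi(z)]\qquad(z\le z').\tag{8}$$
Now compare both the process started at $z$ and a stationary process with the process started at $0$. The triangle inequality gives the bound
$$\theta^{-1}e^{-\lambda t}\big(\Psi(z)+\pi(\Psi)-2\big)\le3\theta^{-1}e^{-\lambda t}\Psi(z).$$

**Proof of (b).** Start (5) from $y(z)$ and $y(z')$ with the same noise. Their Euclidean distance $d$ is at most $n\rho(z,z')$. Until the two solutions meet, give the second the extra drift
$$\frac ds\,\frac{R-R'}{|R-R'|}.$$
Normal reflection in a convex set does not increase distances, so they meet by time $s$. By Girsanov's theorem, the extra drift costs relative entropy at most $d^2/(2s\underline\sigma^2)$. Pinsker's inequality bounds the total variation distance between the two original laws at time $s$ by $n\rho(z,z')/(2\underline\sigma\sqrt s)$.

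Apply this with $s=1/\lambda$, after using (a) up to time $t-s$. Since $\sqrt\lambda=\bar\sigma\theta$ and $3e/2<5$, we get (b) for $t\ge1/\lambda$. For smaller $t$ the claim is trivial.

**Proof of (c).** Constants in this proof may depend on $n$. Let $P_t$ be the semigroup of (1), and regard functions on $\mathcal M$ as translation-invariant functions on $\mathbb R^n$. The law $\Pi_n$ has density proportional to $\exp(2\sigma^{-2}\sum_kb_ky_{(k)})$. The semigroup is self-adjoint on $L^2(\Pi_n)$, with Dirichlet form $\frac{\sigma^2}2\int|\nabla f|^2d\Pi_n$.

Let $\mathcal H$ be the closed spectral subspace corresponding to $[\lambda,\infty)$. It contains every $g$ with $\langle g,P_tg\rangle=O(e^{-\lambda t})$. It suffices to show that $\mathcal H$ contains all functions of mean zero. By (a) and $\pi(\Psi)<\infty$, it contains the bounded Lipschitz symmetric functions of mean zero, hence all symmetric functions of mean zero.

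We next claim that, for symmetric Lipschitz $q\in C^1(\mathbb R^n)$,
$$\nabla P_tq=P_t\nabla q\quad\text{a.e.}\tag{9}$$
Let $\mathbf b(x)=(b_{r_i(x)})_i$ and $Q_sf(x)=\mathbb Ef(x+s\mathbf b(x)+\sigma W_s)$. If $f$ is symmetric and Lipschitz, then
$$Q_sf(x)=\mathbb Ef\big(x^\uparrow+s(b_1,\dots,b_n)+\sigma W_s\big),$$
where $x^\uparrow$ is the increasing rearrangement of $x$. So $Q_sf$ is again symmetric and Lipschitz. Off ties, $\mathbf b$ is locally constant, so $\nabla Q_sf=Q_s\nabla f$. Iterating gives $\nabla Q_{t/N}^Nq=Q_{t/N}^N\nabla q$ a.e.

The relative entropy of the diffusion with respect to its interpolated Euler scheme of step $s$ is
$$\frac1{2\sigma^2}\,\mathbb E\int_0^t|\mathbf b(X_u)-\mathbf b(X_{s\lfloor u/s\rfloor})|^2du.$$
It tends to $0$ with $s$, by dominated convergence. So the Euler laws converge in total variation. Their second moments are bounded, and (9) follows.

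Take $q=\sum_k\sqrt{1+y_k^2}$ and fix $i\neq j$. The function $\phi=(\partial_i-\partial_j)q$ is odd under the transposition $(ij)$ and has the sign of $y_i-y_j$. Applying (8) to a small increase of one gap gives $|\nabla P_tq|\le C\Psi e^{-\lambda t}$ a.e. By (9),
$$|P_t\phi|\le C\Psi e^{-\lambda t}\quad\text{a.e.}$$

Let $g$ be continuous, odd under $(ij)$, and compactly supported in $\mathcal M\setminus\{y_i=y_j\}$. Then $|g|\le C|\phi|$. Let $\tau$ be the first time that $Y^i=Y^j$. Symmetry and the strong Markov property give $P_tg=\mathbb E[g(Y_t);\tau>t]$, and likewise for $\phi$. As $\phi(Y)$ keeps its sign before $\tau$, we obtain $|P_tg|\le C|P_t\phi|$. Thus $g\in\mathcal H$.

By density, $\mathcal H$ contains every function that is odd under some transposition. A function orthogonal to all of these is symmetric. So $\mathcal H^\perp$ consists of constants. ∎

## 3. An energy inequality

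From now on we work in the mean-field setting. Constants do not depend on $n$ or $t$.

**Lemma 5.** If $m$ has a bounded density, then the $\mu_t$ have densities $p_t$ bounded uniformly in $t\ge0$. The family $(p_t)_{t\ge1}$ is uniformly Hölder continuous.

*Proof.* Suppose first that $a,b,F_0$ are smooth with bounded derivatives. Then $F$ is a classical solution with bounded derivatives on bounded time intervals; see [LSU, Theorem V.8.1] and [JR13, §1.1]. The function $J=a(F)p-B(F)$ satisfies $\partial_tF=\partial_xJ$, and hence
$$\partial_tJ=\partial_x(a(F)\partial_xJ)-b(F)\partial_xJ.$$
The maximum principle gives $\|J_t\|_\infty\le\|J_0\|_\infty$. The De Giorgi–Nash estimate [LSU, Theorem III.10.1] gives a Hölder bound for $t\ge1$ that depends only on $\|J_0\|_\infty$, $a_0$, $\|a\|_\infty$ and $\|b\|_\infty$. Both bounds transfer to $p=(J+B(F))/a(F)$.

In general, mollify $a$, $b$ and $m$. The corresponding nonlinear processes are tight because their coefficients are uniformly bounded. The distribution functions of any limit form a weak solution, which equals $F$ by uniqueness. The bounds pass to the limit. ∎

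In particular, the coefficients of (3) are Lipschitz in space. The $\tilde X^i$ are therefore strong solutions, and they are i.i.d.

For the rest of this section and the next, we assume the hypotheses of Theorem 1(b). Write $a_\infty=a(F_\infty)$ and $b_\infty=b(F_\infty)$.

**Lemma 6.** For every sufficiently small $\alpha>0$ there are $w=w_\alpha\in C^2(\mathbb R)$ and $\gamma>0$ such that
$$w\asymp e^{\alpha|x|},\qquad|w'|+|w''|\le Cw,\qquad(a_\infty w'+b_\infty w)'\le-\gamma w .$$

*Proof.* Let $g(x)=\sinh(\alpha x)-c$, with $c$ chosen so that $\mu_\infty(g)=0$. Put
$$w(x)=\frac1{B(F_\infty(x))}\int_x^\infty g\,d\mu_\infty .$$
This is positive because $g$ is increasing with mean zero. Since $(\log B(F_\infty))'=b_\infty/a_\infty$, we have
$$a_\infty w'+b_\infty w=-g.$$
By l'Hôpital's rule, $e^{-\alpha|x|}w(x)$ tends to $\frac12(|b(1)|-\alpha a(1))^{-1}$ at $+\infty$ and to $\frac12(b(0)-\alpha a(0))^{-1}$ at $-\infty$. So $w\asymp e^{\alpha|x|}$. The differential equation then bounds $w'$ and $w''$. Finally, $g'=\alpha\cosh(\alpha x)\ge\gamma w$ for some $\gamma>0$. ∎

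Fix a sufficiently small $\alpha$, with in particular $\int e^{12\alpha|x|}\,d(m+\mu_\infty)<\infty$, and let $w=w_\alpha$. For a constant $K$ chosen below, set
$$\Phi(s)=\frac{\cosh(Ks)-1}{K^2}.$$
Then
$$\Phi''=1+K^2\Phi,\qquad|\Phi'|\le\Phi''/K,\qquad(\Phi')^2\le2\Phi\Phi''.\tag{10}$$

Let $F,\hat F$ be distribution functions of centred laws that integrate $e^{2\alpha|x|}$. Atoms are allowed. Define
$$G=\hat F-F,\qquad V(x)=\int_{-\infty}^xG,$$
$$\mathcal L=\int\Phi(V)\,w\,dx,\qquad\mathcal E=\int\Phi''(V)\,G^2w\,dx .$$
Because the two means agree, both $G$ and $V$ are $O(e^{-2\alpha|x|})$. This justifies the integrations by parts below. Write $J[F]$ for the signed measure $dA(F)-B(F)\,dx$.

**Lemma 7.** There are $K$ and $C$, independent of $F$ and $\hat F$, such that, with $\delta=\|F-F_\infty\|_\infty$,
$$\int\Phi'(V)\,w\;d\big(J[\hat F]-J[F]\big)\le-\frac{a_0}2\,\mathcal E-(\gamma-C\delta^2)\,\mathcal L .$$

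*Proof.* Put $\Delta A=A(\hat F)-A(F)$ and $\Delta B=B(\hat F)-B(F)$. After integration by parts, the left side equals
$$-\int\Phi''(V)\,G\,\Delta A\,w\,dx-\int\Phi'(V)\,(\Delta A\,w'+\Delta B\,w)\,dx .$$
The first term is at most $-a_0\mathcal E$. Since $a$ and $b$ are Lipschitz,
$$\big|\Delta A\,w'+\Delta B\,w-(a_\infty w'+b_\infty w)G\big|\le C_1(G^2+\delta|G|)\,w .$$
As $\Phi'(V)G=(\Phi(V))'$, the linear part contributes
$$\int\Phi(V)\,(a_\infty w'+b_\infty w)'\,dx\le-\gamma\mathcal L .$$
Choose $K=4C_1/a_0$. By (10),
$$C_1|\Phi'|G^2\le\frac{a_0}4\Phi''G^2,\qquad C_1\delta|\Phi'||G|\le\frac{a_0}4\Phi''G^2+\frac{2C_1^2}{a_0}\delta^2\Phi .$$
Adding these bounds proves the lemma. ∎

**Lemma 8.** The quantity $\delta_t=\|F_t-F_\infty\|_\infty$ decays exponentially, and $\|p_t-p_\infty\|_\infty\to0$. Moreover, for all large $n$,
$$\sup_{t\ge0}\mathbb E\int e^{2\alpha|x|}\,d(\mu_t^n+\mu_t)\le C.\tag{11}$$

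*Proof.* The coefficients of (3) are bounded, so $\int e^{2\alpha|x|}d\mu_t$ is locally bounded in time. Apply Lemma 7 with $\hat F=F_t$ and $F=F_\infty$. Here $\delta=0$, $J[F_\infty]=0$ and $\partial_tV=J_t$. We obtain $\mathcal L'\le-\gamma\mathcal L$, so $\int V_t^2\,dx\le Ce^{-\gamma t}$.

By Lemma 5, the functions $V_t'=F_t-F_\infty$ are uniformly Lipschitz. So $|V_t'|\ge\delta_t/2$ on an interval of length $c\delta_t$, which gives $\delta_t^5\le C\int V_t^2\,dx$. Thus $\delta_t$ decays exponentially. Uniform Hölder continuity of the densities then gives $\|p_t-p_\infty\|_\infty\to0$.

For large $t$ and $|x|$ we now have $b(F_t(x))\operatorname{sgn}x\le-\kappa_0/2$. Put $\mathcal A_t=a(F_t)\partial_{xx}+b(F_t)\partial_x$. If $4\alpha\|a\|_\infty<\kappa_0$, then for large $t$,
$$\mathcal A_t\cosh(2\alpha x)\le-c\cosh(2\alpha x)+C.$$
This proves the bound for $\mu_t$ in (11).

The expression minimised in (2) equals $B(u)/(u(1-u))+O(1/n)$ at $u=j/n$, uniformly in $j$. Hence $\kappa\ge\kappa_0/2$ for large $n$, and (7) holds with $\theta=2\alpha$ when $\alpha$ is small. Jensen's inequality gives $\int\cosh(\theta x)\,d\mu_t^n\le\Psi_{\cosh}(Z_t)$. This proves the bound for $\mu^n_t$. ∎

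## 4. Proof of Theorem 1(b) and (c)

Let $F^n_t$ be the distribution function of $\mu_t^n$. In this section $G,V,\mathcal L,\mathcal E$ refer to the pair $\hat F=F_t^n$, $F=F_t$. We first show that, for large $n$,
$$\sup_{t\ge0}\int_t^{t+1}\mathbb E\,\mathcal E_s\,ds\le\frac Cn .\tag{12}$$

### Step 1. Itô's formula

The centred particles satisfy
$$dY^i=\hat b_{r_i}dt+\sigma_{r_i}dW^i-\frac1n\sum_j\sigma_{r_j}dW^j,\qquad d\langle Y^i\rangle=2\hat a_{r_i}dt,$$
where $\hat b_k=b(k/n)+O(1/n)$, $\sum_k\hat b_k=0$ and $\hat a_k=a(k/n)+O(1/n)$. Define
$$J^n=\frac1n\sum_i\hat a_{r_i}\delta_{Y^i}-\Big(\frac1n\sum_i\hat b_{r_i}1_{\{Y^i\le x\}}\Big)dx .$$
Off ties we have, as measures,
$$\big|J^n-J[F^n]\big|\le\frac Cn\big(\mu^n+F^n(1-F^n)\,dx\big).\tag{13}$$
For the drift term, sum over ranks from the nearer end and use $\sum_k\hat b_k=0=B(1)$.

Regard $\mathcal L$ as a function of $(t,y)\in\mathbb R_+\times\mathcal M$, using
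$$V(x)=\frac1n\sum_i(x-y_i)^+-\int_{-\infty}^xF_t.$$
For a direction $\zeta\in\mathcal M$, put $k_\zeta(x)=\frac1n\sum_i\zeta_i1_{\{y_i\le x\}}$, a compactly supported function. Then
$$\partial_t\mathcal L=-\int\Phi'(V)\,w\,dJ[F_t],\qquad\partial_\zeta\mathcal L=-\int\Phi'(V)\,k_\zeta w\,dx,$$
$$\partial_\zeta^2\mathcal L=\int\Phi''(V)\,k_\zeta^2w\,dx+\frac1n\sum_i\zeta_i^2\,(\Phi'(V)w)(y_i).$$
These derivatives are continuous, so Itô's formula applies.

The noise $W^j$ acts in the direction $\zeta=e_j-\frac1n\mathbf 1$, for which $k_\zeta=\frac1n(1_{\{Y^j\le x\}}-F^n)$. The squares of these functions sum over $j$ to $F^n(1-F^n)/n$. The drift of $\mathcal L$ is therefore at most
$$\int\Phi'(V)\,w\;d\big(J^n-J[F_t]\big)+\frac Cn\int\Phi''(V)\,F^n(1-F^n)\,w\,dx .\tag{14}$$

### Step 2. Absorbing the errors

Put $M_t=\int e^{\alpha|x|}\,d(\mu_t^n+\mu_t)$. By (10),
$$\int\Phi''(V)\,F^n(1-F^n)\,w\,dx\le C(M+\mathcal L),$$
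and the same bound holds with $|\Phi'|$ in place of $\Phi''$. Also, since $p_t$ is bounded and $|\Phi'||G|\le\Phi+\Phi''G^2$,
$$\int|\Phi'(V)|\,w\,d\mu^n=\int|\Phi'(V)|\,w\,p_t\,dx-\int G\,\big(|\Phi'(V)|w\big)'dx\le C(M+\mathcal L+\mathcal E).$$
Combine these bounds with (13), (14) and Lemma 7. For large $n$, the drift of $\mathcal L$ is at most
$$-\frac{a_0}4\mathcal E-\Big(\frac\gamma2-C\delta_t^2\Big)\mathcal L+\frac CnM .$$
By Lemma 8, $\int_0^\infty\delta_t^2dt<\infty$ and $\sup_t\mathbb EM_t\le C$. Use the integrating factor $\exp\int_0^t(\gamma/2-C\delta_s^2)\,ds$, localise, and apply Fatou's lemma. This gives
$$\int_0^te^{-\gamma(t-s)/2}\,\mathbb E\,\mathcal E_s\,ds\le C\,\mathbb E\mathcal L_0+\frac Cn.\tag{15}$$

### Step 3. The initial energy

Write $\xi_i=X_0^i$ and $\bar\xi=\frac1n\sum_i\xi_i$. Both measures are centred, so
$$V_0(x)=\frac1n\sum_i(\xi_i-\bar\xi-x)^+-\mathbb E(\xi_1-x)^+ .$$
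Let $x\ge0$. With $\bar\xi$ removed, this is an average of centred i.i.d. variables, and its $L^4$ norm is at most $Cn^{-1/2}e^{-\alpha x}$. Removing $\bar\xi$ changes it by at most
$$|\bar\xi|\,e^{\alpha|\bar\xi|}\,e^{-\alpha x}\,\frac1n\sum_ie^{\alpha\xi_i}.$$
By Hölder's inequality with three $L^{12}$ norms, this term obeys the same bound. The case $x<0$ is symmetric. So $\|V_0(x)\|_{L^4}\le Cn^{-1/2}e^{-\alpha|x|}$.

Next, $\|V_0\|_\infty\le\frac2n\sum_i|\xi_i|+\mathbb E|\xi_1|$. Independence and Jensen's inequality give $\mathbb Ee^{2K\|V_0\|_\infty}\le C$ for $n\ge4K/\alpha$.

Since $\Phi(s)\le s^2e^{K|s|}$, Cauchy–Schwarz gives $\mathbb E\Phi(V_0(x))\le Ce^{-2\alpha|x|}/n$. Hence $\mathbb E\mathcal L_0\le C/n$, and (15) implies (12).

### Step 4. The error at the particles

Off ties, $G$ jumps by $1/n$ at each particle and has derivative $-p_t$ elsewhere. The function $wG^3$ vanishes at infinity. Using $s^3-(s-\frac1n)^3\ge\frac3{4n}s^2$, we obtain
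$$\frac3{4n}\sum_iw(Y^i)\,G(Y^i)^2\le\int\big(3G^2p_tw-G^3w'\big)\,dx\le C\mathcal E .$$
Fix $i$ and set
$$\eta_t=w(Y_t^i)^{1/2}\big(|G_t(Y_t^i)|+n^{-1/2}\big).$$
Exchangeability, (11) and (12) give
$$\sup_{t\ge0}\int_t^{t+1}\mathbb E\eta_s^2\,ds\le\frac Cn.\tag{16}$$

### Step 5. The trajectories

Let $v=w_{\alpha/2}$, with constant $\gamma'$ from Lemma 6, so that $v^2\le Cw$. Put $h(x)=\int_0^xv$. Then, almost everywhere,
$$(\mathcal A_th)'=a(F_t)v''+b(F_t)v'+\big(a'(F_t)v'+b'(F_t)v\big)p_t\le-(\gamma'-\varepsilon_t)\,v,\tag{17}$$
where $\varepsilon_t$ is bounded and tends to $0$, by Lemmas 5, 6 and 8. Also $|(\sigma(F_t)v)'|\le Cv$.

Let $D=h(Y^i)-h(\tilde X^i)$. We have $r_i/n=F_t(Y^i)+G_t(Y^i)$, and the centring martingale has quadratic variation $O(1/n)\,dt$. So the drift of $D$ is
$$\mathcal A_th(Y^i)-\mathcal A_th(\tilde X^i)+O(\eta),$$
and $d\langle D\rangle\le C(D^2+\eta^2)\,dt$. Integrating (17) between the two positions gives
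$$D\,\big(\mathcal A_th(Y^i)-\mathcal A_th(\tilde X^i)\big)\le-(\gamma'-\varepsilon_t)D^2 .$$
The drift of $S=(D^2+1/n)^{1/2}$ is therefore at most
$$-(\gamma'-\varepsilon_t)\frac{D^2}S+C\eta+C\,\frac{D^2+\eta^2}{nS^3}\le-(\gamma'-\varepsilon_t)S+C\big(n^{-1/2}+n^{1/2}\eta^2\big).$$

Since $Y_0^i-\tilde X_0^i=-\bar\xi$, Hölder's inequality gives $\mathbb ED_0^2\le C/n$. Moreover,
$$\exp\Big(-\int_s^t(\gamma'-\varepsilon_u)\,du\Big)\le Ce^{-\gamma'(t-s)/2}.$$
With (16), this yields $\sup_t\mathbb ES_t\le Cn^{-1/2}$. As $v$ is bounded below, $|Y^i-\tilde X^i|\le CS$. This proves the first bound in (b).

Comparing with the empirical measure of the i.i.d. variables $\tilde X^i_t$, and using (11),
$$\mathbb E\,\mathcal W(\mu_t^n,\mu_t)\le\frac1n\sum_i\mathbb E|Y_t^i-\tilde X_t^i|+\frac1{\sqrt n}\int\sqrt{F_t(1-F_t)}\,dx\le\frac C{\sqrt n}.$$
This proves (b).

### Step 6. The uniformly convex case

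For (c), repeat Step 5 with $v(x)=\cosh(\beta x)$, where $0<\beta\le\alpha/2$. Now
$$\frac{(\mathcal Ah)'}v=\frac{\sigma^2\beta^2}2+\beta\,b_\infty\tanh(\beta x)+b'(F_\infty)p_\infty .$$
Choose $x_0\ge6\sigma^2/\kappa_0$ such that $b_\infty\operatorname{sgn}x\le-\kappa_0/2$ for $|x|\ge x_0$. If $\beta x_0\le1$, the middle term is at most $-\frac32\sigma^2\beta^2$ on that set. On $[-x_0,x_0]$, the last term is bounded above by a negative constant and the other two are $O(\beta^2)$. So $(\mathcal Ah)'\le-\sigma^2\beta^2v$ for small $\beta$, and (17) holds with $\gamma'=\sigma^2\beta^2$.

Since $|v'|\le\beta v$, we also have
$$d\langle D\rangle\le\big(\sigma^2\beta^2D^2+C|D|\eta+C\eta^2\big)\,dt.$$
The drift of $D^2$ is thus at most $-(\frac12\sigma^2\beta^2-2\varepsilon_t)D^2+C\eta^2$. Together with (16) and $\mathbb ED_0^2\le C/n$, this proves (c). ∎

## 5. Proof of Theorem 1(a)

**Sufficiency.** Given $\varepsilon>0$, choose a centred, compactly supported law $m'$ with bounded density and $\mathcal W(m,m')\le\varepsilon$. The corresponding nonlinear laws satisfy $\mathcal W(\mu_t,\mu'_t)\le\varepsilon$ for all $t$.

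Couple the initial positions optimally, and run the two ranked systems (5) with the same noise. Put $\Delta_k=R_k-R_k'$. For smooth convex $f$,
$$d\sum_kf(\Delta_k)=\sum_{k<n}\big(f'(\Delta_{k+1})-f'(\Delta_k)\big)(d\ell_k-d\ell_k')\le0,$$
because $\Delta_{k+1}-\Delta_k=Z_k-Z_k'$. Thus $\sum_k|\Delta_k|$ is nonincreasing, as observed in [JR13].

After centring, the two empirical measures therefore stay within expected distance $2\varepsilon$. Part (b), applied to $m'$, gives
$$\limsup_{n\to\infty}\sup_{t\ge0}\mathbb E\,\mathcal W(\mu^n_t,\mu_t)\le3\varepsilon.$$

**Necessity.** We need only that $\sup_t\mathbb E\,\mathcal W(\mu_t^n,\mu_t)$ is finite for two consecutive values $n$ and $n+1$. The function $F^n_t$ takes values in $\mathbb Z/n$, and on $[0,1]$,
$$\operatorname{dist}(u,\mathbb Z/n)+\operatorname{dist}(u,\mathbb Z/(n+1))\ge c_n\,u(1-u)$$
for some $c_n>0$. Therefore
$$I:=\sup_{t\ge0}\int F_t(1-F_t)\,dx<\infty .$$
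Since $\mathcal W$ is nonincreasing along solutions, finiteness of $I$ does not depend on the initial law. So we may take $m$ uniform on $[-1,1]$ and use Lemma 5, which does not require (H).

Let $f\ge0$ be continuous on $[0,1]$. Solve $\chi''=-f$ with $\chi(0)=\chi(1)=0$. Then $0\le\chi(u)\le Cu(1-u)$, so $\int\chi(F_t)\,dx$ is bounded in $t$.

We have $\partial_tF=\partial_xJ$, with $p_t$ and $J_t$ bounded in $L^1\cap L^\infty$. Mollification in $x$ therefore justifies the identity
$$\frac d{dt}\int\chi(F_t)\,dx=\int f(F_t)\,a(F_t)\,p_t^2\,dx-\int_0^1fB\,du .$$
By Cauchy–Schwarz,
$$\Big(\int_0^1\sqrt{f(u)u(1-u)}\,du\Big)^2=\Big(\int\sqrt{f(F_t)F_t(1-F_t)}\;p_t\,dx\Big)^2\le I\int f(F_t)\,p_t^2\,dx .$$
Boundedness of $\int\chi(F_t)\,dx$ now forces
$$\int_0^1fB\,du\ge\frac{a_0}I\Big(\int_0^1\sqrt{f(u)u(1-u)}\,du\Big)^2.$$
In particular, $B\ge0$.

Take $f=u(1-u)/(B+\varepsilon)^2$ and put $N_\varepsilon=\int_0^1u(1-u)/(B+\varepsilon)\,du$. Then $N_\varepsilon\ge(a_0/I)N_\varepsilon^2$. Letting $\varepsilon\downarrow0$ gives
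$$\int_0^1\frac{u(1-u)}{B(u)}\,du\le\frac I{a_0}.$$
Since $B$ is $C^2$, this integral would diverge if $B$ had an interior zero, or if $b(0)=0$ or $b(1)=0$. Hence (H) holds. ∎

## 6. Proof of Theorem 2

**Chaos.** Apply Section 4 with $m=\mu_\infty$, so that $\mu_t=\mu_\infty$ for all $t$. By Theorem 3(b), the gaps converge in total variation as $t\to\infty$. After truncation, we can pass to the limit in Theorem 1(b), (11) and (12). With $G=F^n-F_\infty$, we obtain under $\Pi_n$
$$\mathbb E\,\mathcal W(\mu^n,\mu_\infty)\le\frac C{\sqrt n},\qquad\mathbb E\int G^2w\,dx\le\frac Cn,\qquad\mathbb E\int e^{2\alpha|x|}d\mu^n\le C.\tag{18}$$
For the coupling, take an independent $\xi\sim\mu_\infty^{\otimes n}$ and relabel $Y$ so that it has the same ranking as $\xi$. This preserves the law $\Pi_n$. Then $\mathbb E|Y^i-\xi^i|$ is the expected distance between the two empirical measures, which is at most $C/\sqrt n$.

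**Linearisation.** Run the system in stationarity. Write $\langle G,\psi\rangle=\int G\psi\,dx$, and note that $\langle G,1\rangle=0$. If $\psi=\varphi'$, then
$$\langle G,\psi\rangle=-\int\varphi\,d(\mu^n-\mu_\infty).$$
Let $\psi$ be $C^2$ with $\psi'$ and $\psi''$ bounded. By Itô's formula, the drift of $\langle G,\psi\rangle$ is $-\int\psi'\,dJ^n$. Use $J[F_\infty]=0$ and (13), integrate by parts, and expand $A$ and $B$ to first order around $F_\infty$. This gives
$$d\langle G,\psi\rangle=\big(\langle G,\mathcal A\psi\rangle+\mathcal R\big)\,dt-\frac1n\sum_i\big(\psi(Y^i)-\mu^n(\psi)\big)\sigma_{r_i}\,dW^i.\tag{19}$$
The Taylor remainders are $O(G^2)$, so (18) gives
$$\mathbb E|\mathcal R|\le \frac Cn\big(\|\psi'\|_\infty+\|\psi''\|_\infty\big).$$

**Bias.** For bounded continuous $g$, define $\psi$ by
$$\psi'(x)=\frac1{B(F_\infty(x))}\int_{-\infty}^x\big(g-\mu_\infty(g)\big)\,d\mu_\infty .$$
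Then $\mathcal A\psi=g-\mu_\infty(g)$. The integral is at most $2\|g\|_\infty\min(F_\infty,1-F_\infty)$ in absolute value, so (H) gives $\|\psi'\|_\infty+\|\psi''\|_\infty\le C\|g\|_\infty$.

Taking expectations in (19) and using stationarity gives $|\langle\mathbb EG,g\rangle|\le C\|g\|_\infty/n$. Hence
$$\mathcal W(\mathrm{Law}(Y^1),\mu_\infty)=\int|\mathbb EG|\,dx\le \frac Cn.$$

**Fluctuations.** Let $\psi\in C_b^3$ and fix $t$. The operator $\mathcal A$ is uniformly elliptic with bounded Lipschitz coefficients. By Schauder theory [LSU, Theorem IV.5.1], the function $\psi_s=T_{t-s}\psi$ is $C_b^{1,2}$ on $[0,t]\times\mathbb R$. The time-dependent form of (19) gives
$$\sqrt n\langle G_t,\psi\rangle=\sqrt n\langle G_0,T_t\psi\rangle+N^n_t+O_{L^1}(C_tn^{-1/2}).\tag{20}$$
Here $N^n$ is a continuous martingale with bracket
$$\langle N^n\rangle_t=\int_0^t\frac1n\sum_i\sigma_{r_i}^2\big(\psi_s(Y_s^i)-\mu_s^n(\psi_s)\big)^2ds .$$
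By (18) and continuity of $F_\infty$, this converges in probability to $\Sigma_t$, the integral (4) truncated at time $t$. The martingale central limit theorem gives $N_t^n\Rightarrow\mathcal N(0,\Sigma_t)$.

By (18) and Cauchy–Schwarz,
$$n\,\mathbb E\langle G_0,T_t\psi\rangle^2\le C\int\big(T_t\psi-\mu_\infty(\psi)\big)^2\,\frac{dx}w .$$
The diffusion generated by $\mathcal A$ is ergodic with invariant law $\mu_\infty$, and $1/w$ is integrable. So the right side tends to $0$ as $t\to\infty$, and it does not depend on $n$.

The left side of (20) has a law independent of $t$, and it is bounded in $L^2$ uniformly in $n$. It follows that $\Sigma_t$ stays bounded. Letting $n\to\infty$ and then $t\to\infty$ in (20) proves the central limit theorem. ∎
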